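\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\PP{\mathbb P}
\def\TT{\mathbb T}
\def\g{\mathfrak g}
\def\G{\mathcal G}
\def\ip#1{\langle #1\rangle}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\pr}{pr}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\title{Galois Groups of Lattice Green's Functions and Closed Forms beyond Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

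\begin{abstract}
We consider the lattice Green's function (LGF) of an arbitrary finite-range
random walk in $d$ dimensions. For $d\geq4$ we prove that it can never be
expressed by elliptic integrals, nor by any nested combination of solutions of
second-order linear ODEs. For nearest-neighbor walks on any Bravais lattice,
with any positive weights, the differential Galois group is shown to be the
full symplectic group when $d$ is even. When $d$ is odd, its Lie algebra is the
full orthogonal algebra or belongs to a short list; the list is excluded for
generic weights and for the face-centered cubic and hypercubic lattices.
Finally, for all $d\geq4$, the LGFs of these two lattices cannot be written in
terms of generalized hypergeometric functions with algebraic arguments.
\end{abstract}

\section{Introduction}\label{sec.intro}

The lattice Green's function (LGF) records how often a random walk revisits its
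starting point, and it also governs the density of states of a crystal. For
the cubic lattices in three dimensions it can be evaluated in terms of elliptic
integrals~\cite{Watson39,Joyce98,Guttmann10}. No evaluation of this kind has
been found in higher dimensions, and attention has turned to computing
differential equations, one lattice and one dimension at a
time~\cite{Guttmann10,Koutschan13,HKMZ16}. We prove that from dimension four on
there is no such evaluation, whatever the lattice, the steps and their
probabilities. The argument requires no knowledge of the ODE. It also explains
the symplectic and orthogonal Galois groups observed in the computations.

The rest of Section~\ref{sec.intro} fixes the setting and says what we mean by
a closed form. Section~\ref{sec.prev} reviews earlier work.
Section~\ref{sec.hodge} develops the method, which rests on two cycles, one
attached to $z=0$ and one to $z=1$. The theorems are collected in
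Section~\ref{sec.results}: Theorem~\ref{thm.closed} excludes elliptic closed
forms, Theorem~\ref{thm.galois} describes the Galois group, and
Theorem~\ref{thm.hyp} excludes hypergeometric closed forms for the
face-centered cubic (fcc) and hypercubic lattices.

\subsection{Random Walks}

A \emph{$d$-dimensional walk}, $d\geq2$, is given by a finite set
$S\subset\Z^d$ of steps with probabilities $q_s>0$, such that $S$ generates the
group~$\Z^d$ and the origin is an interior point of the convex hull~$\Delta$
of~$S$. These conditions only ensure that $d$ is the true dimension: if the
origin lies on a proper face of~$\Delta$, then closed walks use only steps from
that face. We encode the walk by the Laurent polynomial
\[
  f(x)=\sum_{s\in S}q_sx^s \qquad\text{on } U=(\C^*)^d .
\]
Let $x_0$ be the point where $f$ is minimal on the positive orthant. Replacing
$f(x)$ by $f(x_0x)/f(x_0)$ merely rescales the variable of the LGF. We
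therefore assume throughout that the steps have mean zero. Then
$\mathbf 1=(1,\dots,1)$ is a nondegenerate critical point of~$f$, with
value~$1$.

We call the walk \emph{short-range} if the origin is the only point of~$\Z^d$
in the interior of~$\Delta$. This covers all walks with steps in
$\{-1,0,1\}^d$. It also covers the nearest-neighbor walk on every Bravais
lattice, with arbitrary positive weights, because an interior point of~$\Delta$
is then shorter than a minimal vector.

\subsection{Lattice Green's Function}

Let $p_j$ be the probability of being at the origin after $j$ steps. The LGF is
$P(z)=\sum_jp_jz^j$. We mostly work with $w=1/z$ and
\[
  G(w)=zP(z)=\frac1{(2\pi i)^d}\int_{\TT}\frac{\omega}{w-f},\qquad
  \omega=\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_d}{x_d},\qquad |w|>1,
\]
where $\TT=\{|x_1|=\dots=|x_d|=1\}$. The value $w=1$ is the \emph{band edge}.
We say that the edge is \emph{isolated} if every sequence in~$U$ along which
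$f\to1$ and all $x_i\,\partial f/\partial x_i\to0$ converges to~$\mathbf1$.
This property is assumed only where it is mentioned. In the examples we write
$x_i=e^{\mathrm ik_i}$, $c_i=\cos k_i$ and $\sigma=c_1+\dots+c_d$.

\begin{example}\label{ex.sc}
The hypercubic lattice has $f=\sigma/d$. Its critical points are nondegenerate,
with values $1-2j/d$ for $0\leq j\leq d$, and its edge is isolated. The
body-centered lattice has $f=c_1\cdots c_d$ and
$P={}_dF_{d-1}(\frac12,\dots,\frac12;1,\dots,1;z^2)$.
\end{example}

\begin{example}\label{ex.fcc}
Let $d\geq4$. The fcc lattice has $f=e/\binom d2$ with $e=\sum_{i<j}c_ic_j$.
Its steps generate a sublattice of index two, so $k$ and $k+(\pi,\dots,\pi)$
give the same point of~$U$. The derivatives with respect to~$k$ are
\[
  \partial_ie=-(\sigma-c_i)\sin k_i,\quad
  \partial_i^2e=-(\sigma-c_i)c_i,\quad
  \partial_i\partial_je=\sin k_i\sin k_j\quad(i\neq j).
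\]
At a critical point, let $\kappa$ be the number of indices with $\sin k_i\neq0$.
These have $c_i=\sigma$ and the others have $c_i=\pm1$. So $(1-\kappa)\sigma$
is an integer and
\[
  2e=(1-\kappa)\sigma^2-(d-\kappa).
\]
Thus the critical locus has dimension at most one, and $e\leq0$ when
$\kappa\geq1$. The only critical point with $f=1$ is~$\mathbf1$.

If $\sigma\neq\pm1$, the Hessian has rank $d-1$ for $\kappa=1$ and rank~$d$
otherwise. If $\sigma=\pm1$, then $\kappa=0$, $d$ is odd, and the rank is
$(d-1)/2\geq2$. In particular $c=(1,\dots,1)$, $c=(-1,1,\dots,1)$ and
$c=(2-d,2-d,1,\dots,1)$ give nondegenerate critical points with the three
distinct values
\begin{equation}\label{eq.three}
  f=1,\qquad f=(d-4)/d,\qquad f=(2-d)/d .
\end{equation}

The edge is isolated. Indeed, suppose that the gradient tends to zero along a
sequence where $c_j\to\infty$ for $j$ in a nonempty set~$I$, while the other
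$c_i$ stay bounded. Then $c_j(\sigma-c_j)\to0$ for $j\in I$. Hence
$\sigma\to\infty$ and $\sigma=|I|\sigma+O(1)$, so $I=\{j\}$. For $i\neq j$ we
get $\sin k_i\to0$. Therefore
$2e=(\sigma-c_j)(\sigma+c_j)-\sum_{i\neq j}c_i^2$ tends to $1-d<0$.
\end{example}

\begin{example}\label{ex.gen}
For any step set and generic weights, the edge is isolated. The parts of~$f$
supported on the proper faces of~$\Delta$ then have no critical points in~$U$,
so the gradient $(x_i\,\partial f/\partial x_i)_i$ tends to infinity as $x$
leaves compact sets. Moreover the critical values are distinct: as a function of
the weights, the value at a critical point~$x$ has gradient $(x^s)_{s\in S}$,
and this vector determines~$x$.
\end{example}

\subsection{Differential Equations and Closed Forms}

Let $L$ be the linear differential operator of minimal order over $\C(z)$ that
annihilates~$P$. We write $n$ for its order, $\G$ for its differential Galois
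group and $\g$ for the Lie algebra of~$\G$; see~\cite{vdPS03} for these notions.

Following the idea of Singer~\cite{Singer85}, we call a function
\emph{$r$-solvable} ($r\geq2$) if it lies in a field of meromorphic functions,
on some small disc, that is built from $\C(z)$ in finitely many steps of two
kinds. A step adjoins either an algebraic element, or the solutions of a
homogeneous linear ODE of order at most~$r$ over the field built so far,
together with their derivatives.

The class of $2$-solvable functions is closed under integration and
exponentiation. It is also closed under substitution into elliptic integrals,
Gauss hypergeometric functions, Heun functions and Bessel functions. It thus
contains the classical evaluations of LGFs in two and three dimensions.

\section{The Case-by-Case Approach}\label{sec.prev}

For the fcc lattice, $L$ was guessed by Guttmann for $d=4$ and by Broadhurst
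for $d=5$; see~\cite{Guttmann10}. Koutschan~\cite{Koutschan13} proved these
equations by creative telescoping and added $d=6$. He also pointed out that no
analogue of Joyce's evaluation was known. Operators for $7\leq d\leq12$ were
guessed in~\cite{ZHM15,HKMZ16}, the last one modulo a prime, and were found to
preserve a symplectic or an orthogonal form. Boukraa, Hassani, Maillard and
Weil~\cite{BHMW14} observed the same behavior for several lattices and
determined some of the groups exactly, such as $\mathrm{Sp}_4$ for the
four-dimensional fcc lattice. Bogner~\cite{Bogner13} studied the possible
groups of Calabi--Yau operators. These have maximal unipotent monodromy, which
already fails for the five-dimensional fcc lattice.

The usual general criteria for large monodromy start from a local monodromy
that is a pseudo-reflection~\cite{Katz90}. For an arbitrary walk none is
available, because critical values may coincide and $f$ may be degenerate at
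infinity. We replace this input by information on a single vector. Viewing
constant terms as periods is standard~\cite{DvdK98,CCGGK12}, and the critical
point~$\mathbf1$ is Galkin's conifold point~\cite{Galkin14}.

Fres\'an, Lam and Qin~\cite{FLQ25} gave the first $G$-functions that are not
polynomials in algebraic pullbacks of hypergeometric series. Their examples
have order two and are detected by arithmetic invariants of Fuchsian groups.
From them and from~\cite{FJ21} we take the reduction to a single hypergeometric
equation. Our obstruction, Proposition~\ref{prop.rigid}, is of a different kind.

\section{A Hodge-Theoretic Approach}\label{sec.hodge}

\subsection{The LGF as a Period}

Put $m=d-1$. Choose a smooth projective toric compactification of~$U$ whose fan
refines the normal fan of~$\Delta$, and a torus-fixed point~$o$. In monomial
coordinates at~$o$ we have $f=y^{-a}g(y)$ with $g(0)\neq0$. All $a_i$ are
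positive, since the origin is interior to~$\Delta$. After absorbing a root
of~$g$ into~$y_1$, we have $f=y^{-a}$ near~$o$.

Resolve the indeterminacy of~$f$ without changing $U$ or a neighborhood of~$o$.
This gives a morphism $f\colon Z\to\PP^1$ from a smooth projective rational
variety, with fibers~$X_w$. Outside a finite set~$\Sigma$ the fibers are smooth
and the pairs $(X_w,X_w\cap U)$ form a locally trivial family. Let $H$ be the
local system $H^m(X_w,\C)$. We identify it with $H_m(X_w,\C)$ and write
$\ip{\cdot,\cdot}$ for its $(-1)^m$-symmetric intersection form. Let $T_p$ be
the monodromy around~$p$, let $N_p$ be the logarithm of its unipotent part, and
put $N=N_\infty$. Finally, $\tau\colon H_m(X_w)\to H_d(Z\setminus X_w)$ is the
tube map.

\begin{lemma}\label{lem.period}
The residue of $\omega/(w-f)$ is a holomorphic $m$-form on each smooth
fiber~$X_w$. There is a $T_\infty$-invariant cycle~$v$ in the Milnor fiber
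at~$o$ with $\tau(v)=[\TT]$. Hence $G(w)=\ip{v,\omega_w}$, where $\omega_w$ is a
constant multiple of this residue.
\end{lemma}
\begin{proof}
Let $E$ be a prime divisor of~$Z$. After a monomial change of variables,
$\ord_Ex_1\geq0$ and $\ord_Ex_i=0$ for $i>1$. Then $\omega$ has at most a simple
pole along~$E$, with residue
$(\ord_Ex_1)\,d\log x_2\wedge\dots\wedge d\log x_d$. If this is nonzero, then
$\ord_Ex_1>0$ and $x_2,\dots,x_d$ are algebraically independent on~$E$. The
lowest power of $x_1$ in~$f$ is negative, and its coefficient cannot vanish
on~$E$. So $E\subset X_\infty$, which proves the first claim.

For small~$r$, the torus $|y_1|=\dots=|y_d|=r$ is homologous to $\pm\TT$ in~$U$.
The homology is compact, so it avoids $X_w$ for large~$|w|$. This torus bounds
the cone $|y_1|=\dots=|y_d|\leq r$, which meets $X_w$ transversally in
\[
  v=\{y:\ y^a=1/w,\ |y_1|=\dots=|y_d|\}.
\]
With a suitable orientation we get $\tau(v)=[\TT]$, and the cycle returns to
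itself when $w$ goes around~$\infty$. Leray's residue formula gives the last
claim.
\end{proof}

\subsection{Facts from Hodge Theory}

We use the following standard results.
\begin{itemize}
\item[(H1)] The local system $H$ is semisimple and its isotypic components are
subvariations of Hodge structure. For a rational subvariation~$V$, the Lie
algebra of the Zariski closure of the monodromy group is semisimple and is a
subvariation of $\End V$. The global flat sections of a polarizable variation
on an algebraic curve form a Hodge
substructure~\cite{Deligne71,Deligne87,Schmid73}.

\item[(H2)] We have $N_p^{m+1}=0$. There is a limit mixed Hodge structure
$(W,F)$ at~$p$, functorial in the variation, where $W$ is the weight filtration
of~$N_p$ centered at~$m$. It satisfies
\[
  W_0=\im N_p^m,\quad W_j^\perp=W_{2m-1-j},\quad (F^{j+1})^\perp=F^{m-j},\quad
  \operatorname{rank}N_p^m\leq h^{m,0}.
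\]
For large $y>0$, the filtration $e^{iyN_p}F$ is a pure Hodge structure,
polarized on the primitive part. If a subvariation has $h^{m,0}=1$ and $s$ is a
local parameter at~$p$, then a nonzero meromorphic section of its $(m,0)$-part
has squared Hodge norm $\asymp|s|^{2\alpha}\bigl|\log|s|\bigr|^j$. Here
$e^{2\pi i\alpha}$ or its inverse is an eigenvalue of $T_p$ on the
subvariation, and $j=m$ if $N_p^m\neq0$ on it~\cite{Schmid73}.

\item[(H3)] The specialization map $H^m(X_p)\to\ker(T_p-1)$ is a surjective
morphism of mixed Hodge structures. This needs only that $Z$ is smooth and
projective~\cite[Theorem~1.1]{KerrLaza}.

\item[(H4)] Restriction from the limit structure to $H^m$ of the Milnor fiber
at a point of~$X_p$ is a morphism of mixed Hodge structures. For the function
$y^a$ with all $a_i>0$ the target has type $(m,m)$. For a nondegenerate critical
point it has type
$(\lceil m/2\rceil,\lceil m/2\rceil)$~\cite{Steenbrink77,Saito90}.
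\end{itemize}

\subsection{The Origin}

Let $V\subset H$ be the subspace spanned by the monodromy orbit of~$v$. It is
defined over~$\Q$.

\begin{proposition}\label{prop.irred}
The local system $V$ is irreducible and $v\in N^mV$. It is a subvariation of
Hodge structure, polarized up to sign by $\ip{\cdot,\cdot}$, and it is
isomorphic to the solution system of~$L$. In particular $L$ is irreducible,
$n\geq d$, and $\G$ is the Zariski closure of the monodromy group of~$V$.
\end{proposition}
\begin{proof}
Take $W$ at $p=\infty$. By (H4), $v$ is orthogonal to $W_{2m-1}$. So $v$ lies
in $I=\im N^m\cap\ker(T_\infty-1)$, and $v\neq0$ because $G\neq0$.

We claim that $I=\C v$. By (H3), $I$ is a quotient of $W_0H^m(X_\infty)$. This
space injects into $W_0H^d_c(Z\setminus X_\infty)$, since $H^m(Z)$ is pure of
weight $m>0$. Put $A=Z\setminus(X_\infty\cup U)$ and consider the exact sequence
\[
  H^d_c(U)\to H^d_c(Z\setminus X_\infty)\to H^d_c(A).
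\]
The first term has dimension one. The last has weights at least
$2(d-\dim A)\geq2$. The claim follows.

Decompose $H$ into irreducible summands. The space $I$ decomposes accordingly.
Hence $T_\infty$ has a Jordan block of size~$d$ with eigenvalue~$1$ on exactly
one summand, and this summand is~$V$. The dual of $V$ also has such a block, and
$H$ is self-dual. So $V$ is self-dual and occurs once. It is therefore an
isotypic component, orthogonal to the other summands. It lies in the primitive
cohomology, because $N^m$ vanishes on $H^{m-2}(X_w)$. Now (H1) applies.

The map $\gamma\mapsto\ip{\gamma,\omega_w}$ is compatible with analytic
continuation and is nonzero on~$V$, hence injective. Its image is spanned by the
branches of~$G$. Periods have moderate growth, so this image is the solution
space of a Fuchsian operator, which is the minimal operator of~$G$. The
statement on~$\G$ is Schlesinger's density theorem.
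\end{proof}

Let $\pr\colon H\to V$ be the orthogonal projection. Complete $N$ to an
$\mathfrak{sl}_2$-triple in~$\g_\R$, with neutral element~$h$ and $[h,N]=-2N$.
The eigenspaces $V_j$ of~$h$ have $-m\leq j\leq m$, and they split the
filtration~$W$. We have $v\in V_{-m}$, and $\ip{V_i,V_j}=0$ unless $i+j=0$. In
particular $\ip{v,v}=0$.

\begin{lemma}\label{lem.short}
For a short-range walk, $H^{m,0}(X_w)$ is spanned by $\omega_w$ and is contained
in~$V$. Moreover $V$ is an irreducible $\g$-module, and the line $\C v=N^mV$ is
stable under a Borel subalgebra of~$\g$.
\end{lemma}
\begin{proof}
Since $Z$ is rational, $H^1(Z,K_Z)=0$. So every holomorphic $m$-form on $X_w$ is
the residue of a section $g\omega/(w-f)$ of $K_Z+X_w$, where $g$ is a Laurent
polynomial. Regularity along the divisors that belong to the facets of~$\Delta$
forces the exponents of~$g$ into the interior of~$\Delta$. Hence $g$ is
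constant. By (H2) and Proposition~\ref{prop.irred}, $V$ has $h^{m,0}=1$ and
$N^m$ has rank one.

By (H1), the Hodge circle normalizes~$\g$. Being connected, it preserves each
$\g$-isotypic component of~$V$. Monodromy permutes these components
transitively, so they have equal Hodge numbers, and hence there is only one.
Its multiplicity divides the rank of~$N^m$, so it is irreducible. The elements
of~$\g$ of $h$-degree at most zero form a parabolic subalgebra, which preserves
$V_{-m}=\C v$.
\end{proof}

\subsection{The Band Edge}

Transport $v$ inside $\{|w|>1\}$ to a real base point $w_0=1+\varepsilon$. The
relation $\tau(v)=[\TT]$ persists, since $|f|\leq1$ on~$\TT$. The fiber $X_1$
may have many singularities besides~$\mathbf1$. The next result shows that they
do not affect~$v$.

\begin{proposition}\label{prop.edge}
There are a rational vector $\delta\in V$ and an integer $b\neq0$ with
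\[
  T_1v=v+b\delta,\qquad T_1\delta=(-1)^d\delta,\qquad \ip{v,\delta}=\pm1 .
\]
If $d$ is odd, $V$ has a polarized Hodge structure for which $\delta$ has type
$(\frac m2,\frac m2)$ and $\g$ is a substructure of $\End V$. If the edge is
isolated, $T_1-1$ has rank one on~$V$.
\end{proposition}
\begin{proof}
The set $\{x\in\R_{>0}^d:f(x)\leq w_0\}$ is a ball whose boundary~$\delta_0$ is
the vanishing sphere of the critical point~$\mathbf1$. Monodromy acts on this
sphere by the antipodal map, which has degree $(-1)^d$. The ball meets $\TT$
only at~$\mathbf1$, and transversally. The tube map is dual to the boundary map,
so $\ip{v,\delta_0}=\pm1$. Put $\delta=\pr\delta_0$.

Let $B$ be a Milnor ball around~$\mathbf1$. On $\TT$ we have $f=1$ only
at~$\mathbf1$, because the weights are positive and $S$ generates~$\Z^d$. For
small~$\varepsilon$, the set $\TT\cap\{|f-1|\leq2\varepsilon\}$ therefore lies
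in the interior of~$B$. Take a vector field on the $w$-plane that rotates the
circle $|w-1|=\varepsilon$ and is supported in
$\varepsilon/2<|w-1|<2\varepsilon$. Lift it to a field on~$Z$ that is tangent
to~$\partial B$ and supported over this annulus. The flow realizes the
monodromy, preserves~$B$, and fixes the points of $\TT$ outside the interior
of~$B$.

It follows that $T_1[\TT]-[\TT]$ comes from $H_d(B\setminus X_{w_0})$. Since $B$
is contractible, this group is generated by $\tau(\delta_0)$. Thus
$T_1v-v-b\delta_0\in\ker\tau$ for some integer~$b$. The kernel of $\tau$ is the
image of $H_{d+1}(Z)$. It consists of monodromy invariants and is killed
by~$\pr$. So $T_1v=v+b\delta$.

If $b=0$, then $G$ is single-valued near $w=1$, hence meromorphic there. The
walk has mean zero, so $P$ has radius of convergence~$1$ by the local limit
theorem. Pringsheim's theorem then forces a pole at $w=1$. But
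$(w-1)G(w)\to0$ as $w\downarrow1$, by dominated convergence. Hence $b\neq0$.

Let $d$ be odd and let $F$ be the limit filtration at $p=1$. By (H4), $\delta_0$
is orthogonal to $F^{m/2+1}$, so $\delta\in F^{m/2}$. Also $N_1\delta=0$, and
$\delta$ is real. The Hodge structure $e^{iyN_1}F$ of (H2) has the required
properties.

Finally let the edge be isolated. For small $\varepsilon$, the gradient of $f$
in the complete flat metric of~$U$ is bounded away from zero on
$\{|f-1|\leq2\varepsilon\}\setminus B$. So $f$ is a trivial fibration on this
part of~$U$. The Picard--Lefschetz formula gives
$T_1\gamma-\gamma\in\C\delta_0$ for every cycle $\gamma$ in $X_{w_0}\cap U$. The
classes of these cycles form a monodromy-stable space that contains~$v$, and
hence~$V$.
\end{proof}

For odd $d$ we put $v'=T_1v$. Let $J$ act by $(p-q)/2$ on the $(p,q)$-part of
the Hodge structure just found. Then $J\delta=0$. Since $J$ normalizes the
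semisimple algebra~$\g$, it is the sum of an element of $\g$ and an operator
commuting with~$\g$. By the Hodge--Riemann relations,
\begin{equation}\label{eq.HR}
  a\in V_\R,\quad Ja=0,\quad\ip{a,a}=0\quad\Longrightarrow\quad a=0 .
\end{equation}

\begin{lemma}\label{lem.big}
The operator $\ad h$ on $\g$ has an eigenvalue that is at least $2m$ if $d$ is
even, and at least $m$ if $d$ is odd.
\end{lemma}
\begin{proof}
For even $d$ we have $N_1\in\g$ and $N_1v=b\delta$, so $\ip{N_1v,v}\neq0$. As
$v\in V_{-m}$, the element $N_1$ has a nonzero component of degree~$2m$.

Let $d$ be odd. We first put $\delta$ in a normal form, by an argument of
Kempf--Ness type. The stabilizers of the filtrations $W$ and $T_1W$ are real
parabolic subgroups, so they share a maximal split torus. After replacing $h$ by
a conjugate that still splits~$W$, we thus find $h'\in\g_\R$ that commutes
with~$h$ and splits $T_1W$ in the same way. Both operators have eigenvalues in
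$[-m,m]$, and $hv=-mv$, $h'v'=-mv'$. So $b\delta=v'-v$ has only components of
degree $\leq0$ for $Y=h+h'$. Its component of degree zero is $a_-+a_+$, where
$a_\pm$ are real and $ha_\pm=\pm ma_\pm$.

Conjugation by the Weil operator~$C$ is a Cartan involution of~$\g_\R$. By the
Iwasawa decomposition there is a real unipotent $u\in\G$, with $u-1$ lowering
the $Y$-degree, such that $\tilde Y=uYu^{-1}$ anticommutes with~$C$. The vector
$\delta$ has $\tilde Y$-degrees $\leq0$, so $\delta=C\delta$ also has
$\tilde Y$-degrees $\geq0$. Hence $\tilde Y\delta=0$, and
\[
  b\delta=ua_-+ua_+ .
\]

Now grade by $uhu^{-1}$, and suppose that all degrees in~$\g$ lie strictly
between $-m$ and~$m$. The same then holds for the components of~$J$. So
$Jua_-$ has only negative degrees and $Jua_+$ has only positive degrees. Their
sum is zero, so both vanish. The vectors $ua_\pm$ are real and isotropic, and
\eqref{eq.HR} gives $\delta=0$. This contradicts $\ip{v,\delta}=\pm1$.
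\end{proof}

\subsection{Rigidity for Two Cubic Lattices}\label{sec.rigid}

In this subsection $d\geq4$, and the walk is the nearest-neighbor walk on the
fcc or the hypercubic lattice. We put $\xi=w$ in the first case and $\xi=w^2$ in
the second. In both cases $P$ is a function of~$\xi$, so $L$ descends to the
$\xi$-line. So does the local system of Lie algebras $\g\subset\End V$.

\begin{lemma}\label{lem.bounded}
On bounded sets of values $w\notin\Sigma$, the Hodge norm $\|\omega_w\|$ is
bounded above and away from zero. For every finite~$p$ we have $N_p^m=0$ on~$V$.
The local system $\g$ has nontrivial monodromy around at least three finite
points of the $\xi$-line.
\end{lemma}
\begin{proof}
Up to a constant, $\|\omega_w\|^2=\int_{X_w\cap U}|\omega/df|^2$. Every fiber
contains a noncritical point of~$U$, which gives the lower bound.

Call a holomorphic function $\phi$ \emph{good} if the set $\phi=d\phi=0$ has
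codimension at least three and the Hessian has rank at least two on it. Near a
point of this set, the Morse lemma with parameters writes every function
$\tilde\phi$ close to~$\phi$ as $y_1y_2+\tilde g(y_3,\dots,y_d)$, where
$\tilde g$ is close to a fixed nonzero function. Integration over $y_1y_2=-\tilde g$
bounds the local part of $\int_{\tilde\phi=0}|\omega/d\tilde\phi|^2$ by a
constant times $\int(1+|\log|\tilde g||)$. This is uniformly bounded, by
Weierstrass preparation. At the other zeros of $\phi$ a local uniform bound is
obvious.

By Examples~\ref{ex.sc} and~\ref{ex.fcc}, $f-w$ is good for every $w\in\C$. The
parts of~$f$ on the proper faces of~$\Delta$ are good as well. Indeed, up to
symmetry and a constant they are $x_1+\dots+x_j$ for the hypercubic lattice. For
the fcc lattice they are
\[
  \sum_{1\leq i<l\leq j}x_ix_l,\qquad x_1(x_2+\dots+x_j),\qquad
  x_1(c_2+\dots+c_d).
\]
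Only the last one has singular zeros in the torus, and there both the
codimension and the rank are $d-1\geq3$.

Cut the torus into the boxes $\nu_i\leq\log|x_i|\leq\nu_i+1$, for $\nu\in\Z^d$,
and put $M_\nu=\max_{s\in S}\exp(s\cdot\nu)$. For bounded~$w$, the Laurent
polynomials $(f(\exp(\nu)x)-w)/M_\nu$ form a relatively compact family. Their
limits as $\nu\to\infty$ are nonzero multiples of translates of the face
polynomials. So the closure of the family consists of good functions. By
compactness, box~$\nu$ contributes $O(M_\nu^{-2})$ to $\|\omega_w\|^2$. Since
$M_\nu$ grows exponentially in~$|\nu|$, the upper bound follows.

By the norm estimate in (H2), we now have $N_p^m=0$ and $T_p\neq-1$ on $V$ for
every finite~$p$. Let $p$ be the value of $f$ at a nondegenerate critical point
in~$U$, with vanishing cycle~$\delta_p$. The period $\ip{\delta_p,\omega_w}$ is
asymptotic to a nonzero multiple of $(w-p)^{d/2-1}$. Since $\omega_w\in V$, we
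get $\pr\delta_p\neq0$. For odd~$d$, the operator $T_p$ therefore has the
eigenvalue $-1$ on~$V$, and so it is not scalar. For even~$d$, (H4) gives
$\pr\delta_p\in W_{m-1}$, so $N_p\neq0$ on~$V$.

By Lemma~\ref{lem.short}, a nonscalar monodromy acts nontrivially on~$\g$. For
the fcc lattice take the values~\eqref{eq.three}. For the hypercubic lattice
take $\xi=(1-2j/d)^2$ with $j=0,1,2$.
\end{proof}

\begin{proposition}\label{prop.rigid}
Let $w_1,w_2$ be nonconstant meromorphic functions on a compact connected
Riemann surface. If $w_1^*V\cong w_2^*V$ outside a finite set, then
$\xi(w_1)=\xi(w_2)$.
\end{proposition}
\begin{proof}
Both pullbacks are irreducible by Lemma~\ref{lem.short}. So the homomorphisms
between them form a rational Hodge structure of dimension one and weight zero.
A rational generator~$M$ thus preserves Hodge types, and it multiplies the
intersection form by a constant $\kappa>0$. In particular
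$M\omega_{w_1}=\rho\,\omega_{w_2}$ for a holomorphic function~$\rho$. By
Lemma~\ref{lem.bounded}, $\infty$ is the only point with $N_p^m\neq0$. So $w_1$
and $w_2$ have the same poles.

\emph{The poles have equal orders.} A linear ODE of order $n\geq3$ with rational
coefficients has Wilczynski invariants $\Theta_3,\dots,\Theta_n$
\cite[Chapter~II]{Wilczynski06}. Here $\Theta_j$ is a rational differential of
weight~$j$. It is compatible with changes of variable, and it is unchanged when
all solutions are multiplied by one function. The invariants all vanish only if
the solutions parametrize a rational normal curve. For our equation this would
give $\g\cong\mathfrak{sl}_2$, which Lemma~\ref{lem.big} excludes. So some
$\Theta_j$ is nonzero, and $w_1^*\Theta_j=w_2^*\Theta_j$. Write
$\Theta_j\sim\gamma z^l(dz/z)^j$ at $z=0$, and let $e_1,e_2$ be the orders of
$w_1,w_2$ at a pole. If $l\neq0$ we get $e_1l=e_2l$, and if $l=0$ we get
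$e_1^j=e_2^j$. In both cases $e_1=e_2$.

\emph{The function $\rho$ is constant.} Near a pole, $M$ now commutes with~$N$.
The operator $N^m$ is a nonzero multiple of $\ip{\cdot,v}v$, so
$Mv=\pm\sqrt\kappa\,v$. From $\ip{Mv,M\omega_{w_1}}=\kappa\ip{v,\omega_{w_1}}$
we get
\begin{equation}\label{eq.G}
  G(w_1)=\pm\zeta\,G(w_2),\qquad \zeta=\rho/\sqrt\kappa .
\end{equation}
As $G(w)\sim1/w$, the function $\rho$ is finite and nonzero at the poles. At all
other points the same follows from
$|\rho|=\sqrt\kappa\,\|\omega_{w_1}\|/\|\omega_{w_2}\|$ and
Lemma~\ref{lem.bounded}. So $\rho$ and $\zeta$ are constant.

\emph{Conclusion.} For each sign, \eqref{eq.G} has a unique solution
$w_2=\psi_\pm(w_1)=\pm\zeta w_1+O(1)$ near infinity. Hence $w_2$ has at most two
conjugates over $\C(w_1)$. It is integral over $\C[w_1]$, because it has the
same poles as~$w_1$. Note also that $p_1=0$, so an identity
$G(w)=\alpha G(\alpha w+\beta)$ forces $\beta=0$, and $\alpha^j=1$ whenever
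$p_j\neq0$. For the fcc lattice $p_2,p_3>0$, which gives $\alpha=1$. For the
hypercubic lattice we get $\alpha=\pm1$.

If there is one conjugate, then $w_2=\alpha w_1+\beta$ with $\alpha=\pm\zeta$,
and we are done. If there are two, then $\psi_++\psi_-$ is a bounded polynomial,
say~$\beta$, and $G(\beta-w)=-G(w)$. So the lattice is hypercubic, $\beta=0$,
and $w_2^2=-\psi_+\psi_-$ is a polynomial in~$w_1$. This lattice has $2d$,
$6d(2d-1)$ and $20d(6d^2-9d+4)$ closed walks of lengths $2$, $4$ and~$6$. With
$y=4d^2w^2-4d$, these numbers give
\[
  \frac{4d^2}{G(w)^2}=y-\frac{12d(d-1)}{y}-\frac{80d(d-1)(d-2)}{y^2}+O(y^{-3}).
\]
By \eqref{eq.G}, the polynomial $y(w_2)-\zeta^2y(w_1)$ vanishes at infinity, so
it is zero. The next two terms give $\zeta^4=\zeta^6=1$. Hence $\zeta^2=1$ and
$w_2^2=w_1^2$.
\end{proof}

\subsection{Results}\label{sec.results}

The first theorem needs no hypothesis on the steps or on their probabilities.

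\begin{theorem}\label{thm.closed}
If the LGF of a $d$-dimensional walk is $r$-solvable, then $r\geq d$ for
even~$d$, and $r\geq(d+1)/2$ for odd~$d$. In particular, for $d\geq4$ no LGF
can be expressed by algebraic operations, integrals, exponentials and solutions
of second-order linear ODEs, such as elliptic integrals.
\end{theorem}
\begin{proof}
Let $\mathcal F$ be the Picard--Vessiot field of~$L$. For a differential field
$K\supset\C(z)$ of meromorphic functions, put $\g_K=\Lie\Gal(\mathcal FK/K)$.
An algebraic extension of $K$ does not change~$\g_K$. If $K'/K$ is a
Picard--Vessiot extension, then $\g_{K'}$ is an ideal of~$\g_K$, and
$\g_K/\g_{K'}$ is a quotient of $\Lie\Gal(K'/K)$. So in a tower that witnesses
$r$-solvability, each $\g_K$ is a sum of simple factors of~$\g$. By Levi's
theorem, every factor that is lost embeds in~$\mathfrak{gl}_r$.

Let $\mathfrak a$ be the sum of the simple factors that do not embed
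in~$\mathfrak{gl}_r$. It survives to the top of the tower, which contains~$P$.
Hence $\mathfrak av=0$. The monodromy group normalizes~$\mathfrak a$, so
$\mathfrak aV=0$ and $\mathfrak a=0$.

Thus every simple factor embeds in $\mathfrak{gl}_r$. There the neutral element
of an $\mathfrak{sl}_2$-triple has eigenvalues in $[1-r,r-1]$. So the
eigenvalues of $\ad h$ are at most $2(r-1)$. Lemma~\ref{lem.big} gives the
stated bounds.
\end{proof}

The body-centered lattice shows that the bound is sharp for every even~$d$.
Joyce's evaluation~\cite{Joyce98} shows that the threshold $d\geq4$ is sharp.

\begin{theorem}\label{thm.galois}
Consider a short-range $d$-dimensional walk.
\begin{enumerate}
\item[(a)] If $d$ is even, then $\G=\mathrm{Sp}_n(\C)$.
\item[(b)] If $d$ is odd and the edge is isolated, then $\G=\mathrm O_n(\C)$.
If $d=3$, then $\g=\mathfrak{so}_n$ without this assumption.
\item[(c)] For every odd~$d$, either $\g=\mathfrak{so}_n$ or $V$ is one of the
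following:
\begin{itemize}
\item the adjoint representation of a simple Lie algebra;
\item $\C^{2a}\otimes\C^{2a'}$ for $\mathfrak{sp}_{2a}\oplus\mathfrak{sp}_{2a'}$,
or the primitive part of $\Lambda^2\C^{2a}$ for $\mathfrak{sp}_{2a}$;
\item the spin representation of $\mathfrak{so}_7$ or $\mathfrak{so}_9$;
\item the representation of dimension $7$ of $G_2$, or of dimension $26$
of~$F_4$.
\end{itemize}
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{lem.short}, $V$ is a faithful irreducible $\g$-module and $v$ is a
highest weight vector, say of weight~$\varpi$. The only roots that are twice a
weight are the long roots of $\mathfrak{sp}_{2a}$, $a\geq1$. So if $2\varpi$ is
a root, then $\g=\mathfrak{sp}(V)$.

(a) Since $\ip{N_1v,v}\neq0$, the weight $-\varpi$ occurs in $\g v$. Hence
$2\varpi$ is a root and $\g=\mathfrak{sp}_n$. The group $\G$ preserves the
symplectic form, so $\G=\mathrm{Sp}_n$.

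(b) An irreducible semisimple subalgebra of $\mathfrak{gl}_n$ is
$\mathfrak{sl}_n$, $\mathfrak{sp}_n$ or $\mathfrak{so}_n$ if it is normalized by
a pseudo-reflection, or if it contains $\operatorname{diag}(1,0,\dots,0,-1)$
\cite[Theorems 1.4 and~1.2]{Katz90}. Only $\mathfrak{so}_n$ is compatible with
our symmetric form. For an isolated edge, $T_1$ is a reflection by
Proposition~\ref{prop.edge}, so $\G=\mathrm O_n$. In general $J$ lies in
$\g+\C$ and has trace zero, so $J\in\g$. For $d=3$ it is the required diagonal
matrix, because $h^{2,0}=1$.

(c) The lines $\C v$ and $\C v'$ are stable under two Borel subalgebras. Choose
a Cartan subalgebra contained in both. As $\ip{v,v'}=\pm b\neq0$, the vector
$v'$ has weight~$-\varpi$. From $J\delta=0$ we get $Jv=Jv'$, and this vector is
nonzero by~\eqref{eq.HR}. So $\g v$ and $\g v'$ have a weight in common. Since
$V$ is not symplectic, $2\varpi$ is not a root. Hence $2\varpi=\alpha+\beta$
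for two roots $\alpha,\beta$.

If they belong to different simple factors, each of them is twice a weight, and
we obtain $\mathfrak{sp}_{2a}\oplus\mathfrak{sp}_{2a'}$. Otherwise $\g$ is
simple. If $\alpha=\beta$, then $\varpi$ is a root. If $\alpha\neq\beta$, then
both Cartan integers of the pair are even, so $\alpha\perp\beta$. Let long roots
have squared length~$2$. We conclude that $\varpi$ is a long root, which gives
the adjoint representation, or that $|\varpi|^2\leq1$.

The nonzero dominant weights with $|\varpi|^2\leq1$ are read off from the tables
of fundamental weights. Up to diagram automorphisms they belong to the standard
representations of the classical algebras, the primitive $\Lambda^2$ of
$\mathfrak{sp}_{2a}$, and the four representations in the last two items. The
orthogonal ones among them are those in the statement.
\end{proof}

The condition $\g v\cap\g v'\neq0$ says that the highest weight orbit has a
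degenerate secant variety. The list in~(c) is accordingly part of a known
classification; see~\cite{Kaji99}. Examples~\ref{ex.sc}--\ref{ex.gen} give the
following consequence.

\begin{corollary}\label{cor.groups}
The group $\G$ is $\mathrm{Sp}_n$ for even $d$ and $\mathrm O_n$ for odd $d$ for
the fcc and hypercubic lattices with $d\geq4$, and for every short-range step
set with generic weights.
\end{corollary}

Theorem~\ref{thm.closed} leaves room for formulas involving higher
hypergeometric functions, and the body-centered lattice has one. The other two
cubic families do not.

\begin{theorem}\label{thm.hyp}
Let $P$ be the LGF of the fcc or the hypercubic lattice in dimension $d\geq4$.
Let $E$ be a differential field generated over $\C(z)$ by finitely many
algebraic functions and functions ${}_pF_q(\mathbf a;\mathbf b;\varphi(z))$,
where $p\leq q+1$, the parameters are complex and the arguments $\varphi$ are
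algebraic. Then $P\notin E$. This remains true after any finite sequence of
algebraic extensions of $E$ and adjunctions of solutions of second-order linear
ODEs.
\end{theorem}
\begin{proof}
Suppose otherwise. Enlarge $E$ so that it contains all solutions of the
pulled-back hypergeometric equations. It is then a Picard--Vessiot extension of
a finite extension $K$ of~$\C(z)$. By Corollary~\ref{cor.groups}, $\g$ is
$\mathfrak{sp}_n$ with $n\geq4$ or $\mathfrak{so}_n$ with $n\geq5$. So it is
simple and does not embed in~$\mathfrak{gl}_2$. As in the proof of
Theorem~\ref{thm.closed} we get $\g_E=0$. Therefore
$\mathfrak e=\Lie\Gal(\mathcal FE/K)$ acts faithfully on the solutions of the
hypergeometric equations, and it maps onto~$\g$.

\emph{Reduction to one equation.} The composition factors of a hypergeometric
equation are hypergeometric or of order one. An irreducible Fuchsian
hypergeometric equation with nonabelian Lie algebra is the direct image, under
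some map $t\mapsto t^j$, of one whose derived Lie algebra is $\mathfrak{sl}_r$,
$\mathfrak{so}_r$ or $\mathfrak{sp}_r$ in the standard representation
\cite{BH89}, \cite[Sections 3.5 and~3.7]{Katz90}. After replacing arguments by
their roots, we may thus assume that every composition factor is confluent, or
has abelian Lie algebra, or is of this last kind.

Let $\mathfrak k_i\subset\mathfrak e$ be the kernels of the actions on these
factors. Their intersection is nilpotent. If every $\mathfrak k_i$ mapped
onto~$\g$, so would their iterated bracket, which lies in the intersection. So
some $\mathfrak k_i$ maps to zero, and $\g$ is isomorphic to a simple factor
$\mathfrak h$ of the Lie algebra of a single equation. Call its argument~$t$.
The isomorphism is $\mathfrak e$-equivariant. Hence $\g$ and $\mathfrak h$
become isomorphic as differential modules over a finite extension of~$K$.

This equation cannot be confluent. Otherwise $\mathfrak h$ would be a module on
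a finite unramified cover of~$\C^*$, with regular singularities like~$\g$, and
its Galois group would be abelian. So $\mathfrak h$ is a local system of Lie
algebras on the $t$-line with at most three singular points.

\emph{The function $\xi$ is rational in~$t$.} View $V$ as a representation
of~$\mathfrak h$. We want the monodromy of $\mathfrak h$ to preserve its
isomorphism class. This is automatic unless $\mathfrak h=\mathfrak{so}_8$ and
$V$ is a half-spin representation. In that case we replace the $t$-line by the
double cover on which the two half-spin representations are distinguished. The
monodromy at $t=1$ is a reflection, so this cover is branched at $1$ and at one
of $0,\infty$. It is again a projective line on which $\mathfrak h$ has at most
three singular points, because the singularity above $1$ disappears.

Choose a Galois cover $\mathcal C$ of the $t$-line on which $w$ is defined and
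$w^*\g\cong t^*\mathfrak h$. A deck transformation $\vartheta$ gives an
isomorphism $(w\circ\vartheta)^*\g\cong w^*\g$ that respects the class of~$V$.
So it is induced by a linear map that intertwines the two monodromies of $V$ up
to scalars. The scalars are $\pm1$, since both monodromies preserve the bilinear
form. On a cover of $\mathcal C$ of degree at most two,
Proposition~\ref{prop.rigid} applies and gives $\xi\circ\vartheta=\xi$. Hence
$\xi=R(t)$ for a rational function~$R$.

The monodromy representations $R^*\g$ and $\mathfrak h$ agree on a normal
subgroup of finite index. The image of this subgroup has trivial centralizer in
$\operatorname{Aut}\g$, since its Zariski closure contains all inner
automorphisms. So $R^*\g\cong\mathfrak h$ already on the $t$-line.

\emph{Counting singular points.} Let $R$ have degree~$D$ and $a$ distinct poles.
All of them are singular for~$\mathfrak h$, because $N\neq0$. Take the three
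finite points given by Lemma~\ref{lem.bounded}. Each unramified preimage of one
of them is singular for~$\mathfrak h$, so there are at most $3-a$ such
preimages. These three points and $\infty$ therefore have at most
$a+(3D+3-a)/2$ preimages. By the Riemann--Hurwitz formula they have at least
$4D-(2D-2)$. This gives $a\geq D+1$, which is impossible.
\end{proof}

After rescaling~$z$, these two LGFs have integer coefficients and count closed
walks. They are thus combinatorial counterexamples to Siegel's problem for
$G$-functions, as stated in~\cite{FLQ25}. The table summarizes the situation for
$d\geq4$.
\begin{center}
\begin{tabular}{|l|c|c|}\hline
Walk & Elliptic closed form & Hypergeometric closed form\\ \hline
body-centered & no & yes\\
face-centered & no & no\\
hypercubic & no & no\\
arbitrary & no & depends on the walk\\ \hline
\end{tabular}
\end{center}

\section{Outlook}

We know of no walk that realizes one of the exceptional cases of
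Theorem~\ref{thm.galois}(c), but we have not excluded them in general. Such a
walk would need a second critical point, possibly at infinity, with the same
value as~$\mathbf1$. For a related reason, the bound of
Theorem~\ref{thm.closed} may not be optimal in odd dimensions.

Our theorems concern functions and say nothing about their individual values.
For instance, the return probability of the four-dimensional hypercubic lattice
has a hypergeometric evaluation~\cite{Gaunt26}, although the LGF has none. The
question raised in~\cite{Koutschan13} about the exact return probabilities of
the higher-dimensional fcc lattices is not settled here. By the results above,
an answer cannot come from specializing an elliptic or hypergeometric formula
for the LGF.

\end{document}
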